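\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks[4]

\newcommand{\pd}{\partial}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\tE}{\tilde{\mathcal{E}}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\bO}{\bar\Omega}
\newcommand{\tor}{\Omega_{\mathrm{tor}}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\res}{res}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\begin{document}

\title[B\"acklund transformations of non-integrable PDEs]
{On B\"acklund transformations of non-integrable $(1+1)$-dimensional scalar evolution PDEs}
\author{Claude}
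\date{Autonomous unpublished manuscript}

\begin{abstract}
Igonin and Manno found a necessary condition for two $(1+1)$-dimensional scalar evolution equations to be connected by a B\"acklund transformation (BT). We give a necessary and sufficient condition, valid whenever one of the two equations is non-integrable. Integrability here means the existence of arbitrarily precise formal symmetries with coefficients in finite-dimensional coverings.

The main theorem says that, near a generic point, every irreducible BT of a non-integrable equation of order at least two factors through differential substitutions into a third scalar evolution equation. So a single BT that does not factor forces integrability. The equations may depend on $x$ and $t$, and the BT may have fibers of any finite dimension and may change the independent variables.

As an application, we classify up to BTs a three-parameter family of fifth-order equations. It contains all non-integrable members of the family that Fordy related to the H\'enon--Heiles system.
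\end{abstract}

\maketitle

\section{Introduction and the main results}

\subsection{Formal symmetries and integrability}

B\"acklund transformations (BTs) are commonly regarded as a sign of integrability. This paper proves a precise form of that principle for equations
\begin{equation}\label{eq}
u_t=F(x,t,u_0,\dots,u_d),\qquad u_k=\frac{\pd^ku}{\pd x^k},\qquad
\frac{\pd F}{\pd u_d}\not\equiv0,\qquad d\ge2,
\end{equation}
and uses it to decide when a non-integrable equation is connected with another one by a BT.

Let $\CE$ be the infinite prolongation of~\eqref{eq}. It has coordinates $x,t,u_k$, and its Cartan distribution is spanned by the total derivatives $D_x$, $D_t$. A \emph{covering} of $\CE$ is a surjective map $Y\to\CE$, where locally $Y$ has coordinates $x,t,u_k,w^1,\dots,w^q$ and carries commuting lifts of $D_x$, $D_t$~\cite{KV}. The lifts span the Cartan distribution of~$Y$. The number $q$ is always finite. Put $\ell_F=\sum_k(\pd F/\pd u_k)D_x^k$.

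\begin{definition}\label{dint}
A \emph{formal symmetry of depth $N$} on a covering $Y$ is a series $M=\sum_{i\le1}m_iD_x^i$, where the $m_i$ are functions on $Y$ and $m_1\ne0$, such that
\[
\ord\big(D_t(M)-[\ell_F,M]\big)\le-N.
\]
The equation $\CE$ is \emph{integrable} if for every $N$ some covering of a nonempty open subset of $\CE$ has a formal symmetry of depth~$N$. Otherwise it is \emph{non-integrable}.
\end{definition}

With coefficients on $\CE$ itself, this is the integrability test of the symmetry approach~\cite{MSS}. It is passed by the KdV, Krichever--Novikov, Sawada--Kotera and Kaup--Kupershmidt equations. Nonlocal versions of the test go back to Svinolupov and Sokolov~\cite{SS90}.

\subsection{B\"acklund transformations}

Let $\tE$ be a second scalar evolution equation, written in variables $\tilde x,\tilde t,\tilde u$. As in~\cite{KV,IM}, a \emph{BT} between $\CE$ and $\tE$ is a pair of coverings
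\[
\CE\xleftarrow{\ \tau\ }Y\xrightarrow{\ \tilde\tau\ }\tE
\]
with the same Cartan distribution on~$Y$. A covering of one scalar evolution equation by another is a \emph{differential substitution}.

A \emph{first integral} is a function on $Y$ annihilated by the Cartan distribution. A BT is \emph{irreducible} if no open subset of $Y$ has a nonconstant first integral. First integrals play the role of parameters, and fixing their values reduces any BT locally to irreducible ones (Remark~\ref{rirr}).

Igonin and Manno~\cite[Theorem~1]{IM} attach Lie algebras $\mathbb F(\CE,a)$ to $\CE$ and show that, if two equations are connected by a BT, then their algebras have isomorphic subalgebras of finite codimension. This separates Krichever--Novikov equations with different elliptic curves from each other and from KdV. The theory is continued in~\cite{IM19,IM20}. The condition is only a necessary one, and its applications use infinite-dimensional algebras that come from a spectral parameter. Differential substitutions between integrable third-order equations were studied in~\cite{SSY}. We address the equations that are not integrable.

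\begin{theorem}[Section~\ref{sforms}]\label{tinv}
If $\CE$ and $\tE$ are connected by a BT, then they have the same order, and $\CE$ is integrable iff $\tE$ is integrable.
\end{theorem}

This theorem is preparatory. The equality of orders is classical for differential substitutions, and we claim no novelty for it; see also~\cite{Ch,Ma} on general properties of BTs.

\begin{definition}
A BT \emph{factors} on an open set $U\subset Y$ if there are a scalar evolution equation $\CE_0$ and differential substitutions $\pi$, $\tilde\pi$ from $\tau(U)$, $\tilde\tau(U)$ onto an open subset of $\CE_0$ such that $\pi\circ\tau=\tilde\pi\circ\tilde\tau$ on~$U$.
\end{definition}

Two solutions related by such a BT are preimages of the same solution of~$\CE_0$. Our main result is the following.

\begin{theorem}[Section~\ref{smain}]\label{tmain}
Let $\CE$ be a non-integrable equation~\eqref{eq}, and let $\tE$ be any scalar evolution equation.
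\begin{enumerate}
\item Every irreducible BT between $\CE$ and $\tE$ factors near each point of an open dense subset of~$Y$.
\item Some open subsets of $\CE$ and $\tE$ are connected by a BT iff some open subsets of $\CE$ and $\tE$ are mapped by differential substitutions onto the same open subset of a scalar evolution equation~$\CE_0$.
\end{enumerate}
In particular, an equation~\eqref{eq} that has an irreducible BT which factors nowhere, to itself or to another scalar evolution equation, is integrable.
\end{theorem}

\begin{example}
Statement (1) fails without the non-integrability assumption. The standard BT of $u_t=u_3+6u_0u_1$ is
\[
u=v_1-v^2+\lambda,\qquad\tilde u=-v_1-v^2+\lambda,\qquad v_t=v_3-6v^2v_1+6\lambda v_1 .
\]
Put $X_\pm=\sum_k(D_x\pm2v)^k(1)\,\pd/\pd v_k$. Functions on $\CE$ are annihilated by $X_+$, and functions on $\tE$ by $X_-$. Setting $v=\varphi_x$, we see that a function coming from both equations is constant in the $s$-direction on all solutions of $\varphi_{xs}=e^{2\varphi}+e^{-2\varphi}$. It is classical that the sinh-Gordon equation has no such integral depending on $\varphi_x,\varphi_{xx},\dots$ (see~\cite{ZS}). So this BT factors nowhere.
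\end{example}

The method also produces explicit invariants. We illustrate this with the family
\begin{equation}\label{five}
u_t=u_5+Au_0u_3+Bu_1u_2+Cu_0^2u_1,\qquad A^2\ne5C,\quad B\ne2A,
\end{equation}
where $A,B,C$ are constants.

\begin{theorem}[Section~\ref{sfive}]\label{tfive}
The equations~\eqref{five} are non-integrable. Every irreducible BT between two of them is locally given by a point transformation. Two of them are connected by a BT iff $(A,B,C)=(\nu\tilde A,\nu\tilde B,\nu^2\tilde C)$ for some constant $\nu\ne0$.
\end{theorem}

\begin{example}
Fordy's equation~\cite{Fo} has $A=8\alpha-2\beta$, $B=4\alpha-6\beta$, $C=-20\alpha\beta$. Then
\[
A^2-5C=4(\alpha+\beta)(16\alpha+\beta),\qquad 2A-B=2(6\alpha+\beta).
\]
So~\eqref{five} excludes exactly the Sawada--Kotera, Kaup--Kupershmidt and fifth-order KdV cases (and the linear equation). For all remaining parameters, the algebras $\mathbb F^p(\CE,a)$ of~\cite{IM,IM20} are $\mathfrak{sl}_2$ or zero modulo nilpotent ideals, so the argument that separates the Krichever--Novikov equations does not apply. By Theorem~\ref{tfive}, the ratio $\alpha:\beta$ is a complete B\"acklund invariant of these equations. By Theorem~\ref{tinv}, none of them is connected with an integrable equation.
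\end{example}

\begin{remark}
The proof of Theorem~\ref{tmain} runs as follows. A non-integrable equation has a first obstruction to integrability, which is a version of a canonical density of~\cite{MSS}. The Hessians of its time derivatives have unbounded orders, and every BT preserves them up to terms of bounded order. Ratios of these Hessians yield either formal symmetries or functions common to $\CE$ and~$\tE$.

The use of ratios of Hessians is due to Svinolupov and Sokolov~\cite{SS82}, who applied it to conserved densities. Here it is applied to densities that are not conserved. The last step, Lemma~\ref{lluroth}, is a L\"uroth-type statement in the spirit of Sokolov's work on differential substitutions~\cite{So}.

Theorem~\ref{tmain} gives no bound on the orders of $\pi$, $\tilde\pi$. It also says nothing about pairs of integrable equations, so it does not replace the results of~\cite{IM} on the Krichever--Novikov equation.
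\end{remark}

\subsection{Conventions and notation}

All manifolds and maps are complex analytic, and a function on a connected chart depends on finitely many coordinates. Open sets are nonempty. We work on connected charts and may \emph{shrink} them finitely many times, for instance to extract a root or to solve an ODE. We write $\CF(Y)$ for the field of quotients of analytic functions on $Y$, and identify functions with their pull-backs. The symbol $O(j)$ denotes a pseudo-differential operator of order at most~$j$, and $\res$ is the coefficient of $D_x^{-1}$.

\section{Cartan forms and operators on coverings}\label{sforms}

\subsection{The module of Cartan forms}

Let $Y$ cover an open subset of $\CE$, and put $\CF=\CF(Y)$. Let $\Omega$ be the $\CF$-space of one-forms vanishing on the Cartan distribution. A vector field $X$ in this distribution acts on $\Omega$ by the Lie derivative, which makes $\Omega$ a module over the ring of differential operators $\CF[X]$. Put
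\[
\theta_0=\dd u_0-u_1\dd x-F\dd t .
\]
The forms $D_x^k\theta_0$ are a basis of a submodule $\Omega_0\subset\Omega$ of finite codimension, and $D_t\theta_0=\ell_F\theta_0$.

\begin{lemma}\label{lorder}
If $Y$ also covers an open subset of a scalar evolution equation $\tE$, then $\tE$ has order $d$, and $D_{\tilde x}$ is proportional to $D_x$.
\end{lemma}
\begin{proof}
Let $X=aD_x+bD_t\ne0$. The rank of $\Omega$ over $\CF[X]$ equals that of $\Omega_0$. It is $1$ if $b=0$. It is $d$ if $b\neq0$, since then the forms $X^kD_x^i\theta_0$, $k\ge0$, $0\le i<d$, are a triangular basis of $\Omega_0$. For an equation of order at most one, every $X$ raises the order of a form by at most one, so the rank never exceeds~$1$. The rank depends only on $Y$ and $X$, and both claims follow.
\end{proof}

A \emph{space variable} is any function $x\in\CF$ not annihilated by the original field $D_x$. Given one, let $D$, $T$ be the commuting Cartan vector fields dual to $\dd x$, $\dd t$. Changing the space variable multiplies $D$ by a function and adds a multiple of $D$ to~$T$. So the ring $\CF[D]$ does not change. Let $\tor\subset\Omega$ be the torsion submodule over this ring, and put $\bO=\Omega/\tor$.

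\begin{lemma}\label{ltor}
The $\CF[D]$-module $\bO$ is free of rank one, and $D$ is injective on $\Lambda^2\bO$. After shrinking, $\tor$ is spanned by the differentials of finitely many first integrals $c_1,\dots,c_r$.
\end{lemma}
\begin{proof}
Since $\tor\cap\Omega_0=0$, the space $\tor$ is finite-dimensional. It is stable under $D$ and~$T$. The module $\bO$ is finitely generated and torsion-free of rank one over the principal ideal domain $\CF[D]$, so $\bO=\CF[D]\theta$ for some~$\theta$. In the basis $D^i\theta\wedge D^j\theta$, $i>j$, the operator $D$ raises the largest index $i$ of any nonzero element. So $D$ is injective on $\Lambda^2\bO$ and preserves no nonzero finite-dimensional subspace of it.

For $\omega\in\Omega$ we have $\dd\omega=\dd x\wedge D\omega+\dd t\wedge T\omega+\omega'$ with $\omega'\in\Lambda^2\Omega$. The induced map $\tor\to\Lambda^2\bO$, $\omega\mapsto\omega'$, is $\CF$-linear and commutes with~$D$. Hence it is zero, and the Frobenius theorem applies to~$\tor$.
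\end{proof}

For $g\in\CF$ let $\delta g\in\bO$ be the class of $\dd g-D(g)\dd x-T(g)\dd t$. Thus $\delta$ is the exterior differential with $x,t,c_i$ treated as parameters. It commutes with $D$ and $T$ and satisfies the Poincar\'e lemma. Put
\[
\CC=\{g\mid Dg=0\},\qquad\CK=\{g\mid\delta g=0\}.
\]
If $Dg=0$, then $D\delta g=0$ and so $\delta g=0$. Therefore $\CK$ consists of the functions of $x,t,c_i$, and $\CC$ consists of the functions of $t,c_i$.

\begin{remark}\label{rirr}
Let $Y$ be a BT. The space $\tor$ meets the submodules $\Omega_0$ of both equations trivially. So near a generic point the level sets of $(c_1,\dots,c_r)$ are BTs between open subsets of $\CE$ and $\tE$, with smaller fibers if $r>0$. By induction, every open subset of $Y$ contains an irreducible BT.

On an irreducible BT, $\CC$ consists of the functions of~$t$. By Lemma~\ref{lorder}, $\tilde t$ is such a function. We then reparametrize the time in $\tE$ so that $\tilde t=t$.
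\end{remark}

\subsection{The operators $L_\omega$}

The skew field $\CD=\CD(Y)=\CF((D^{-1}))$ of formal pseudo-differential operators does not depend on the space variable. The space $\CD\otimes_{\CF[D]}\bO$ is one-dimensional over $\CD$, and $T$ acts on it by the Leibniz rule. For each nonzero element $\omega$ of this space there is a unique operator $L_\omega\in T+\CD$ with $L_\omega\omega=0$. It does not depend on the space variable either, and
\begin{equation}\label{conj}
L_{\theta_0}=D_t-\ell_F,\qquad L_{G\omega}=GL_\omega G^{-1}\quad(0\ne G\in\CD).
\end{equation}
If $L_\omega=T-\ell$, then $L_{G\omega}=T-G\ell G^{-1}-[T,G]G^{-1}$. Since $d\ge2$, all the operators $L_\omega$ have the form
\[
L_\omega=T-\pd^d+O(d-1),\qquad \pd=(\pd F/\pd u_d)^{1/d}D_x .
\]
For a space variable $x$ we define $\rho$ by $D=\rho\pd$. Let $*$ be the anti-automorphism of $\CD$ that fixes functions and sends $\pd$ to $-\pd$.

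On an irreducible BT with $\tilde t=t$ we use the notation
\begin{equation}\label{S}
\tilde\theta_0=S\theta_0,\qquad L=L_{\theta_0},\qquad\tilde L=L_{\tilde\theta_0}=SLS^{-1},\qquad S\in\CD(Y).
\end{equation}
With a suitable choice of $d$-th roots, $\CE$ and $\tE$ define the same derivation~$\pd$. We write $\CD(\CE)$, $\CD(\tE)$ for the series in $\pd^{-1}$ with coefficients in $\CF(\CE)$, $\CF(\tE)$.

\begin{proof}[Proof of Theorem~\ref{tinv}]
The orders agree by Lemma~\ref{lorder}. Let $\tilde M$ be a formal symmetry of depth $N$ on a covering of an open set $\tilde U\subset\tE$. Choose an irreducible BT inside $\tilde\tau^{-1}(\tilde U)$ and pull the covering back to it. The result covers an open subset of~$\CE$. A change of time only multiplies $\tilde L$ by a function of~$t$. So by~\eqref{S}, $S^{-1}\tilde MS$ is a formal symmetry of depth $N$ for~$\CE$. The converse is symmetric.
\end{proof}

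\section{Obstructions to integrability and their Hessians}\label{sobs}

\subsection{Reductions}

\begin{definition}
A \emph{reduction of level $m\le d$} on $Y$ consists of a space variable $x$, with $\rho=1$ if $m<d$, and an element $\omega\neq0$ of $\CD\otimes\bO$ such that
\[
L_\omega=T-\sum_{i\le d}a_iD^i,\qquad a_i\in\CK\quad\text{for }i>m .
\]
Its \emph{density} is $f=\rho$ if $m=d$, and $f=a_m$ if $m<d$. The reduction is an \emph{obstruction} if $f$ is not of the form $D(w)$ on any covering of an open subset of~$Y$.
\end{definition}

\begin{lemma}\label{lred}
If $Y$ has a reduction of level $-N\le0$, then an open subset of $Y$ has a formal symmetry of depth~$N$. If $\CE$ is non-integrable, then for every $Y$ some covering of an open subset of $Y$ has an obstruction.
\end{lemma}
\begin{proof}
Write $L_\omega=T-\ell_0+O(-N)$, where $\ell_0=D^d+\cdots$ has coefficients in~$\CK$. Start with $M=D$, for which $[T-\ell_0,M]=O(d-1)$. Suppose the leading term of $[T-\ell_0,M]$ is $gD^i$ with $g\in\CK$. It is removed by adding $bD^{i-d+1}$ to $M$, where $b\in\CK$ solves $d\cdot D(b)=g$. After finitely many steps $[L_\omega,M]=O(-N)$, and~\eqref{conj} gives the first claim.

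A reduction of level $d$ always exists. Suppose the density of a reduction of level $m$ equals $D(w)$ on some covering. If $m=d$, take $w$ as the new space variable. If $m<d$, replace $\omega$ by $G\omega$, where
\begin{equation}\label{gauge}
G=e^{w/d}\quad(m=d-1),\qquad G=1+\tfrac1d\,wD^{m-d+1}\quad(m<d-1).
\end{equation}
This removes $a_m$ and leaves the higher coefficients unchanged. In each case we get a reduction of level $m-1$. If $\CE$ is non-integrable, the process must stop by the first claim.
\end{proof}

\subsection{Hessians}

Fix a space variable $x$ and a generator $\theta$ of~$\bO$. Then $L_\theta=T-\ell$ with $\ell\in\CF[D]$. Integration by parts gives $\rho gP\theta\equiv\rho P^*(g)\theta$ modulo $D\bO$ for $g\in\CF$, $P\in\CF[D]$. So every $f\in\CF$ has a unique \emph{variational derivative} $e(f)\in\CF$ with
\[
\delta f\equiv\rho\,e(f)\,\theta\pmod{D\bO}.
\]
Applying $T$ to this congruence, we get
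\begin{equation}\label{Lam}
e(Tf)=\Lambda e(f),\qquad\Lambda=\rho^{-1}\circ T\circ\rho+\ell^*.
\end{equation}
To the pair $(x,f)$ we attach functions $e_k$ and \emph{Hessians} $H_k\in\CF[D]$, $k\ge0$, by
\[
e_k=e(T^kf)=\Lambda^ke(f),\qquad\delta e_k=H_k\theta .
\]
For $0\neq\eta=Q\theta\in\bO$ put $H_k^\eta=(Q^*)^{-1}H_kQ^{-1}$. In the situation~\eqref{S} we then have
\begin{equation}\label{HS}
H_k^{\theta_0}=S^*H_k^{\tilde\theta_0}S .
\end{equation}
For two sequences of operators, $H_k\sim H_k'$ means that $\ord(H_k-H_k')$ is bounded above independently of~$k$.

\begin{lemma}\label{lcov}
Up to $\sim$, the sequence $H_k^\eta$ does not change when
\begin{enumerate}
\item $\theta$ is replaced by another generator, or $Y$ by a covering of an open subset of $Y$;
\item $(x,f)$ is replaced by $(x',f/D(x'))$ for another space variable $x'$.
\end{enumerate}
In the second case the functions $e_k$ do not change at all.
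\end{lemma}
\begin{proof}
(1) If $\theta'$ is the new generator, then $\theta=P\theta'$ for a nonzero differential operator $P$, and $e_k'=P^*e_k$. Hence $\delta e_k'=P^*\delta e_k+(\delta P^*)e_k$. The last term is a linear combination of the differentials of the coefficients of $P^*$, which do not depend on~$k$. So $H_k'\sim P^*H_kP$.

(2) Put $J=D(x')$. Then $D'=J^{-1}D$, $\rho'=\rho/J$, $T'=T-T(x')D'$, and $\delta'g=\delta g-D'(g)\delta x'$. A direct computation gives
\[
J\,\delta'(g/J)=\delta g-D\big(g\,\delta x'/J\big),\qquad
J\,T'(g/J)=Tg-D\big(g\,T(x')/J\big).
\]
Therefore $e_k'=e_k$. Finally, $\delta'e_k-\delta e_k$ is a multiple of the fixed form $\delta x'$.
\end{proof}

Let $\bO((D^{-1}))$ be the $\CD$-bimodule of series $\sum_{i\le r}\gamma_iD^i$, $\gamma_i\in\bO$, with the rule $D\circ\gamma=\gamma D+D(\gamma)$. Acting on coefficients, $\delta$ is a derivation from $\CD$ to this bimodule, and we put $\delta T=0$. Then
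\begin{equation}\label{var}
\delta(GL_\omega G^{-1})=G\,\delta(L_\omega)\,G^{-1}+\big[\delta(G)G^{-1},\,GL_\omega G^{-1}\big].
\end{equation}

\begin{lemma}\label{lkey}
\begin{enumerate}
\item Let $(x,\omega)$ be a reduction with density $f$. If $\delta L_\omega=[\Gamma,L_\omega]$ for some $\Gamma\in\bO((D^{-1}))$, then $e(f)=0$.
\item Any two reductions of the same level on $Y$ have the same sequence $e_k$, and their Hessians agree up to $\sim$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $\Gamma=\gamma D^r+\cdots$ with $\gamma\ne0$, then
\begin{equation}\label{lead}
[\Gamma,L_\omega]=d\,\rho^{-d-r}D(\rho^r\gamma)\,D^{r+d-1}+O(r+d-2).
\end{equation}
The displayed coefficient is nonzero, because $\bO$ is torsion-free. On the other hand, $\delta L_\omega=O(m)$. Its coefficient of $D^m$ is $-\delta f$ if $m<d$, and $d\,\rho^{-d-1}\delta\rho$ if $m=d$. So in~(1) we have $\Gamma=O(m-d+1)$, and comparing the coefficients of $D^m$ gives $\delta f\in D\bO$.

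For $m=d$, claim (2) is Lemma~\ref{lcov}(2). For $m<d$ the two space variables differ by an element of~$\CC$. They give the same $D$ and $\delta$, and the two fields $T$ differ by an element of $\CC D$. Write $\omega_2=G\omega_1$. By~\eqref{var},
\[
[\delta(G)G^{-1},L_{\omega_2}]=(\delta f_1-\delta f_2)D^m+O(m-1).
\]
Now~\eqref{lead} gives $e(f_1)=e(f_2)$, and we conclude by~\eqref{Lam} and Lemma~\ref{lcov}(2).
\end{proof}

\subsection{Growth and locality of the Hessians}

\begin{lemma}\label{lind}
For an obstruction, the functions $e_k$ are linearly independent over~$\CC$.
\end{lemma}
\begin{proof}
Suppose $e_n+\sum_{k<n}\gamma_ke_k=0$ with $\gamma_k\in\CC$, and put $g=T^nf+\sum_{k<n}\gamma_kT^kf$. Then $\delta g=D\sigma$ for some $\sigma\in\bO$. Since $D\delta\sigma=0$, Lemma~\ref{ltor} gives $\delta\sigma=0$. So locally $\sigma=\delta b$ and $g-Db\in\CK$. Adding an element of $\CK$ to $b$, we obtain $g=Db$.

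If $n=0$, this contradicts the definition of an obstruction. If $n>0$, the compatible system
\[
Dw_k=T^kf\ \ (k<n),\qquad Tw_k=w_{k+1}\ \ (k<n-1),\qquad Tw_{n-1}=b-\sum_{k<n}\gamma_kw_k
\]
defines a covering on which $f=Dw_0$. This is again a contradiction.
\end{proof}

\begin{lemma}\label{lgrow}
For an obstruction, the orders of the operators $H_k$ are unbounded.
\end{lemma}
\begin{proof}
Let $\CN$ be the $\CF[D]$-module of all sequences $g=(g_k)_{k\ge0}$ in~$\CF$. Define $(\hat Tg)_k=Tg_k-g_{k+1}$. The operator $\hat T$ commutes with $D$ and satisfies the Leibniz rule over~$T$. Write $\Lambda=T+R$, where $R=(-\pd)^d+\cdots\in\CF[D]$. By~\eqref{Lam}, the element $\mathbf e=(e_k)\in\CN$ satisfies $\hat T\mathbf e=-R\mathbf e$. It is not a torsion element, by Lemma~\ref{lind}, because the kernel of a nonzero differential operator is finite-dimensional over~$\CC$.

Suppose the orders are bounded. Then the sequence $(\delta e_k)$ is a finite sum
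\[
\xi=\sum_ih_i\otimes D^i\theta\in\CN\otimes_\CF\bO .
\]
Applying $\delta$ to $e_{k+1}=\Lambda e_k$ gives
\begin{equation}\label{xi}
(\hat T+R)\,\xi=-(\delta R)\,\mathbf e,
\end{equation}
where $D$ and $\hat T$ act on the tensor product by the Leibniz rule. Let
\[
\CN_1=\{g\in\CN\mid Pg\in\CF[D]\mathbf e\ \text{ for some }0\ne P\in\CF[D]\}.
\]
This is a $\hat T$-stable submodule of rank one, and $\CN/\CN_1$ is torsion-free.

We claim that all $h_i$ lie in $\CN_1$. Otherwise take the largest $j$ with $h_j\notin\CN_1$, and read~\eqref{xi} modulo $\CN_1$, where its right-hand side vanishes. For even $d$, the coefficient of $D^{j+d}\theta$ gives $2\rho^{-d}h_j\equiv0$. For odd $d$, the terms with $h_{j-1}$ cancel in the coefficient of $D^{j+d-1}\theta$, and what remains is $(-d\,\rho^{-d}D+\varphi)h_j\equiv0$ with some $\varphi\in\CF$. In both cases $h_j\in\CN_1$, which proves the claim.

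The space $\CD\otimes_{\CF[D]}\CN_1$ has the basis $\mathbf e$. Write $h_i=R_i\mathbf e$ in it, and put $\Gamma=\sum_i(D^i\theta)R_i\in\bO((D^{-1}))$. Since $\hat T\mathbf e=-R\mathbf e$, equation~\eqref{xi} becomes $[T+R,\Gamma]=-\delta R$, that is,
\[
\delta\Lambda=[\Gamma,\Lambda].
\]
Let $\dagger$ be the formal adjoint with $D^\dagger=-D$, $T^\dagger=-T$. It commutes with $\delta$, and $\Lambda=-\rho^{-1}L_\theta^\dagger\rho$. The existence of $\Gamma$ with $\delta X=[\Gamma,X]$ is a property of an operator $X$ that is preserved by $\dagger$ and, by~\eqref{var}, by conjugation. So it holds for $L_\theta$, and then for~$L_\omega$. Lemma~\ref{lkey}(1) gives $e_0=0$, contrary to Lemma~\ref{lind}.
\end{proof}

An obstruction may involve nonlocal variables. The next result shows that they disappear from the high-order parts of its Hessians.

\begin{proposition}\label{phess}
Let $\CE$ be non-integrable, and let $Y$ be an irreducible BT with $\tilde t=t$. After shrinking $Y$, there are sequences $K_k\in\CD(\CE)$ and $\tilde K_k\in\CD(\tE)$, with orders unbounded above, such that $K_k\sim S^*\tilde K_kS$.
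\end{proposition}
\begin{proof}
By Lemma~\ref{lred}, some covering $Y_1$ of an open subset of $Y$ has an obstruction. We may assume $Y_1=U\times W$, where $U\subset\CE$ and $W$ is a polydisc.

Consider the covering $Y_2=Y_1\times_UY_1=U\times W\times W$ of~$U$. The two pull-backs of the obstruction to $Y_2$ are reductions of the same level, and the two pull-backs of $\theta_0$ coincide. By Lemmas~\ref{lcov} and~\ref{lkey}(2), the two pull-backs of the sequence $H_k^{\theta_0}$ are equivalent. So there is a number $c$ such that, for all $k$ and all $i>c$, the coefficient of $\pd^i$ in $H_k^{\theta_0}$ takes equal values at $(a,w)$ and $(a,w')$. It is therefore a function on~$\CE$. Let $K_k$ be the sum of these terms of $H_k^{\theta_0}$.

The notion of a reduction refers only to $Y_1$, $t$ and~$\pd$. Hence the same argument applies to $Y_1\to\tE$ and gives $\tilde K_k\sim H_k^{\tilde\theta_0}$. Now use~\eqref{HS} and Lemma~\ref{lgrow}.
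\end{proof}

\section{Common functions of two equations}

A function on a BT is \emph{common} if it belongs to both $\CF(\CE)$ and $\CF(\tE)$. If $\tilde t=t$, then $t$ is common, and $\pd$ preserves the common functions.

\begin{proposition}\label{pcommon}
Let $\CE$ be non-integrable, and let $Y$ be an irreducible BT with $\tilde t=t$. Then some open subset of $Y$ has three functionally independent common functions $t,y,v$.
\end{proposition}
\begin{proof}
Suppose not. Choose $N\ge1$ such that no covering of an open subset of $\CE$ has a formal symmetry of depth~$N$. We shall construct such a formal symmetry. Put $n=2N+2d$.

\smallskip
\emph{Step 1. Two first-order operators.}
By Proposition~\ref{phess}, there are $k$, $k'$ with $\ord K_k<\ord K_{k'}$ such that $S^*\tilde K_iS=K_i\,(1+O(-n))$ for $i=k,k'$. The operators $K_k^{-1}K_{k'}$ and $\tilde K_k^{-1}\tilde K_{k'}$ have the same positive order and the same leading coefficient. Taking roots, we obtain first-order operators $M\in\CD(\CE)$, $\tilde M\in\CD(\tE)$ with
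\[
\tilde M-SMS^{-1}=O(1-n).
\]

Call a pair $(P,\tilde P)\in\CD(\CE)\times\CD(\tE)$ \emph{matched} if $\tilde P-SPS^{-1}=O(d-n)$. The pairs $(M^i,\tilde M^i)$ for $i\le d$ and $([L,M],[\tilde L,\tilde M])$ are matched. So are their linear combinations with coefficients depending on~$t$.

Write $L=D_t-\ell$ and $\tilde L=D_{\tilde t}-\tilde\ell$. Then $\tilde\ell-S\ell S^{-1}=O(1)$ by~\eqref{S}. Consider operators
\begin{equation}\label{Z}
Z=\varepsilon\ell+P,\qquad\tilde Z=\varepsilon\tilde\ell+\tilde P,
\end{equation}
where $(P,\tilde P)$ is matched, $\varepsilon\in\{0,1\}$, the order $j$ of $Z$ is greater than $-N$, and $j\ge2$ if $\varepsilon=1$. They have the same leading term $z\pd^j$, so $z$ is a common function.

\smallskip
\emph{Step 2. The case where $z$ always depends only on $t$.}
Taking $Z=M$, we can normalize $M=\pd+\cdots$. Taking $\varepsilon=1$ and removing leading terms one at a time, we get
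\[
\ell=\sum_{i=2}^db_i(t)M^i+O(1).
\]
Hence $[L,M]=O(1)$. Removing leading terms from $[L,M]$ in the same way, now with $\varepsilon=0$, gives
\[
[L,M]=\sum_{-N<i\le1}c_i(t)M^i+O(-N).
\]
For $M'=\sum_{-N<i\le1}\psi_i(t)M^i$, the condition $[L,M']=O(-N)$ is the triangular system of linear ODEs
\[
\psi_i'+\sum_{i\le l\le1}l\,c_{i-l+1}\,\psi_l=0,\qquad-N<i\le1 .
\]
A solution with $\psi_1\ne0$ gives a formal symmetry of depth $N$, which is a contradiction.

\smallskip
\emph{Step 3. The case where $\pd z\ne0$ for some pair~\eqref{Z}.}
By our assumption, every common function is now a function of $z$ and~$t$. Take $z$ as the space variable for both equations, and redefine $\ell$, $\tilde\ell$ by $L=T-\ell$, $\tilde L=T-\tilde\ell$. This changes them by $O(1)$ and does not affect the leading term of~$Z$. We now have
\begin{equation}\label{two}
\begin{aligned}
\tilde\ell&=S\ell S^{-1}+[T,S]S^{-1},\\
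\tilde Z&=SZS^{-1}+\varepsilon[T,S]S^{-1}+O(d-n).
\end{aligned}
\end{equation}
We are free to replace $\theta_0$, $\tilde\theta_0$ by $G\theta_0$, $\tilde G\tilde\theta_0$ with $G\in\CD(\CE)$, $\tilde G\in\CD(\tE)$, conjugating $L,P$ by $G$ and $\tilde L,\tilde P$ by~$\tilde G$. This replaces $S$ by $\tilde GSG^{-1}$ and preserves both~\eqref{two} and the leading term of~$Z$. We use this freedom to bring $S$ close to~$1$.

Let $S=s\pd^r+\cdots$, and let $h$, $\tilde h$ be the leading coefficients of the operators $K_k$, $\tilde K_k$ from Step~1. Then $h=(-1)^rs^2\tilde h$. Taking $G=h^{1/2}$ and $\tilde G=\mathrm{const}\cdot\tilde h^{1/2}\pd^{-r}$, we achieve $S=1+O(-1)$.

Next suppose $S=1+s\pd^{-p}+O(-p-1)$ with $1\le p\le N+d-2$. Then $[T,S]=O(-p)$ and $d-n\le j-p-2$. So~\eqref{two} gives
\begin{align*}
\tilde\ell-\ell&=-d\,\pd(s)\,\pd^{d-p-1}+O(d-p-2),\\
\tilde Z-Z&=-\big(p\,s\,\pd(z)+j\,z\,\pd(s)\big)\pd^{j-p-1}+O(j-p-2).
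\end{align*}
The coefficients on the left lie in $\CF(\CE)+\CF(\tE)$, which is a vector space over the field of common functions. The first line shows that $\pd(s)$ lies in this space. Since $z$ and $\pd(z)\ne0$ are common, the second line shows that $s$ does too. Write $s=\beta-\tilde\beta$ with $\beta\in\CF(\CE)$, $\tilde\beta\in\CF(\tE)$. Taking $G=1+\beta\pd^{-p}$ and $\tilde G=1+\tilde\beta\pd^{-p}$, we achieve $S=1+O(-p-1)$.

By induction we reach $S=1+O(1-N-d)$, and then $\tilde\ell-\ell=O(-N)$. So the coefficients of $\pd^i$ in $\ell$ for $i>-N$ are common, and they are functions of $z,t$. The same holds for $\rho=1/\pd(z)$. With the space variable $\int\rho\,\dd z$ we have a reduction of level $-N$. Lemma~\ref{lred} gives a formal symmetry of depth $N$, which is a contradiction.
\end{proof}

\section{Necessary and sufficient conditions for existence of B\"acklund transformations}\label{smain}

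We use the theorem of von Weber, Cartan and Goursat~\cite[Theorem~1.2]{PR}. Suppose a rank two distribution on a manifold of dimension $q\ge3$ has a derived flag with ranks $2,3,\dots,q$. Then near a generic point there are coordinates $y',v_0',\dots,v_{q-2}'$ in which it is defined by
\begin{equation}\label{goursat}
\dd v_i'=v_{i+1}'\,\dd y',\qquad 0\le i<q-2 .
\end{equation}
The coordinates are obtained by straightening Cauchy characteristics and applying the Darboux theorem in dimension three. So the statement also holds in the analytic category with a parameter.

\begin{lemma}\label{lluroth}
If an irreducible BT with $\tilde t=t$ has three independent common functions $t,y,v$, then it factors on some open subset.
\end{lemma}
\begin{proof}
Take $y$ as the space variable. The fields $D$, $T$ preserve the common functions. The \emph{order} of a function on $\CE$ is the largest $k$ such that it depends on~$u_k$.

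By independence, $\delta v=P\theta_0$ for a nonzero differential operator $P$, of order $n$, say. Put $v_i=D^iv$, so that $\delta v_i=D^iP\theta_0$. Then $t,y,v_0,v_1,\dots$ are independent, and for large $i$ the function $v_i$ has order $n+i$ and is affine in $u_{n+i}$. So after shrinking, these functions together with $n$ further ones are coordinates on~$\CE$. The same reasoning applies to~$\tE$. If
\begin{equation}\label{E0}
Tv=F_0(y,t,v_0,\dots,v_s)
\end{equation}
for some $F_0$, then $t,y,v_i$ define the required substitutions into the equation $v_t=F_0$. It remains to arrange~\eqref{E0} by changing $y$ and~$v$.

Let $\Sigma$ consist of $t$, $y$ and all $D^iT^jv$. Let $\nu_r$ be the maximal number of independent elements of $\Sigma$ of order at most~$r$. We have $\nu_r\le r+3$, and $\nu_{r+1}\ge\nu_r+1$ for large~$r$. Hence $\nu_{r+1}=\nu_r+1$ for all large~$r$. Fix such an $r$, larger than the order of $y$ and with $\nu=\nu_r\ge4$. Choose independent $g_1,\dots,g_\nu\in\Sigma$ of order at most $r$, including $t$ and $y$, with $g_\nu$ of order exactly~$r$. Then each element of $\Sigma$ is locally a function of $g=(g_1,\dots,g_\nu)$ and finitely many $D^ig_\nu$.

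In particular, each $Dg_i$ is a function of $g$ and $Dg_\nu$. All $Dg_i$ are affine in $u_{r+1}$, so
\[
Dg_i=a_i(g)+b_i(g)\,Dg_\nu .
\]
The vector fields $a=\sum a_i\,\pd/\pd g_i$ and $b=\sum b_i\,\pd/\pd g_i$ span a rank two distribution $\Delta$ on the space with coordinates $g$, tangent to the sets $t=\mathrm{const}$. Letting $u_{r+1}$ vary, we see that the submersion $g$ maps onto $\Delta$ the contact distribution
\[
\Big\langle\frac{\pd}{\pd x}+\sum_{k<r}u_{k+1}\frac{\pd}{\pd u_k},\ \frac{\pd}{\pd u_r}\Big\rangle
\]
of the space with the original coordinates $x,t,u_0,\dots,u_r$. Lifting $a$, $b$ to this distribution and taking brackets shows that $g$ maps its derived flag onto that of~$\Delta$. So the ranks in the flag of $\Delta$ grow by at most one at each step and reach $q=\nu-1$.

Choose coordinates $t,y',v_i'$ as in~\eqref{goursat}. They are functions of $g$, hence common, and $v_{i+1}'=D(v_i')/D(y')$ for $i<q-2$. Define $v_{i+1}'$ by the same formula for all larger~$i$. The forms $\dd y'$, $\dd v_{q-2}'$ are independent on~$\Delta$. Therefore $v_{q-1}'$ is a nonconstant fractional linear function of $Dg_\nu$, with coefficients depending on~$g$.

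It follows that $Dg_\nu$ and $Dy'$ are functions of $t,y',v_0',v_1',\dots$. The class of such functions is then preserved by $D$, so it contains~$\Sigma$. The time derivative of $v_0'$ at fixed $y'$ is $Tv_0'-T(y')v_1'$, which is a function of finitely many elements of~$\Sigma$. Thus $y'$, $v_0'$ satisfy~\eqref{E0}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tmain}]
Non-integrability and irreducibility pass to open subsets. By Proposition~\ref{pcommon} and Lemma~\ref{lluroth}, every open subset of $Y$ contains an open set on which the BT factors. This proves~(1). The necessity in~(2) follows from~(1) and Remark~\ref{rirr}. Conversely, the fiber product of two differential substitutions onto the same open set is a BT.
\end{proof}

\section{Non-existence of B\"acklund transformations for some equations of order five}\label{sfive}

\begin{proof}[Proof of Theorem~\ref{tfive}]
For~\eqref{five} we have $\rho=1$ and
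\[
\ell_F=D^5+Au_0D^3+Bu_1D^2+(Bu_2+Cu_0^2)D+Au_3+2Cu_0u_1 .
\]
Below, $\equiv$ denotes equality modulo $D\CF$. We use the standard fact that the residue of a commutator lies in $D\CF$~\cite{MSS}.

\smallskip
\emph{Step 1. A reduction of level one.}
The right-hand side of~\eqref{five} is a total derivative, so there is a covering with $Dw=u_0$. On it,~\eqref{gauge} removes the term $Au_0D^3$. The transformations~\eqref{gauge} with $m<4$ change $\ell_F$ by a conjugation and by $O(-1)$. Hence they preserve $\res\ell_F^{2/5}$ and $\res\ell_F^{3/5}$ modulo $D\CF$.

Give $u_k$ the weight $k+2$. Then $\res\ell_F^{2/5}$ has weight $3$ and is a multiple of $u_1$. So the new coefficient of $D^2$ lies in $D\CF$ and can also be removed. We arrive at
\begin{equation}\label{nf}
L_\omega=T-D^5-aD+O(0),\qquad a\equiv\tfrac53\res\ell_F^{3/5}.
\end{equation}
This residue has weight $4$, so it is a combination of $u_2$ and $u_0^2$. The coefficient of $u_0^2$ is found by treating $u_0$ as a constant and expanding $D^3(1+Au_0D^{-2}+Cu_0^2D^{-4})^{3/5}$. This gives
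\[
a\equiv\big(C-A^2/5\big)u_0^2 .
\]

\smallskip
\emph{Step 2. The Hessians.}
By Lemma~\ref{lcov} and $A^2\ne5C$, it is enough to work on $\CE$ with $f=u_0^2$ and $\theta=\theta_0$. We have $Tf\equiv(2A-B)u_1^3$. Hence
\[
e_1=6(B-2A)u_1u_2,\qquad H_1=6(B-2A)(u_1D^2+u_2D).
\]
Applying $\delta$ to~\eqref{Lam} gives $H_{k+1}=[T,H_k]+H_k\ell_F+\ell_F^*H_k+O(3)$. So a leading term $hD^n$ of $H_k$ with $n\ge2$ and $D(h)\neq0$ produces the leading term $-5D(h)D^{n+4}$ of $H_{k+1}$. Thus
\begin{equation}\label{Hk}
H_k=6(B-2A)(-5)^{k-1}u_kD^{4k-2}+O(4k-3),\qquad k\ge1 .
\end{equation}

\smallskip
\emph{Step 3. Non-integrability.}
Suppose some covering has a formal symmetry of depth~$4$. After adjoining $w$ and conjugating, we have
\[
M=\mu D+m_0+m_1D^{-1}+m_2D^{-2}+bD^{-3}+\cdots,\qquad[L_\omega,M]=O(-4),
\]
with $L_\omega$ as in~\eqref{nf}. The coefficients of $D^5,\dots,D^2$ give $\mu,m_0,m_1,m_2\in\CC$. The coefficient of $D$ gives $D(5b-\mu a)=T\mu$. Therefore $\res M^3\in\frac35\mu^3a+\CK$.

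Since $[L_\omega,M^3]=O(-2)$, we have $T(\res M^3)\equiv0$. So $e(T(\mu^3a))=0$, which means $e_1\in\CC e_0$ on this covering. By~\eqref{Lam} all $e_k$ lie in $\CC e_0$, and the Hessians have bounded order. This contradicts~\eqref{Hk} and Lemma~\ref{lcov}.

\smallskip
\emph{Step 4. BTs inside the family.}
Consider an irreducible BT between two equations~\eqref{five}. In the original variables, $\tilde t=\varphi(t)$. Since $\pd$ is common, we have $D_x=\lambda D_{\tilde x}$ with $\lambda^5=\varphi'(t)$. Hence $\tilde x=\lambda(t)x+\kappa(t)$.

Apply Step~1 to both equations, and pass to the time $t$ and the space variable~$x$. On a common covering we get two reductions of level one. Their densities are $a$ and, modulo $\CK$, $\lambda^4\tilde a$. We compute the Hessians of the second one in the space variable $\tilde x$, as Lemma~\ref{lcov}(2) allows. There $T=\varphi'(t)D_{\tilde t}$. So the $k$-th Hessian is a linear combination of the Hessians of $D_{\tilde t}^i(\tilde u_0^2)$, $i\le k$, with coefficients depending on $t$ and a nonzero coefficient for $i=k$.

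By Lemma~\ref{lkey}(2),~\eqref{HS} and~\eqref{Hk}, for large $k$ the operators
\[
u_kD^{4k-2}\qquad\text{and}\qquad\gamma_k(t)\,S^*\tilde u_kD^{4k-2}S
\]
have the same leading term, for some $\gamma_k(t)\ne0$. Hence $S=s+O(-1)$ with $s\ne0$. Neither $L$ nor $\tilde L$ contains $D^4$, so~\eqref{S} gives $Ds=0$, and $s$ is a function of~$t$. Thus $D^k\tilde u=\gamma(t)u_k$ for some $k$ and some $\gamma\neq0$. Since $\CC$ consists of the functions of $t$, we obtain the point transformation
\[
\tilde t=\varphi(t),\qquad\tilde x=\lambda(t)x+\kappa(t),\qquad\tilde u=\gamma(t)u+p(x,t),
\]
where $p$ is a polynomial in~$x$.

Substitute this into $\tE$ and compare the coefficients of $u_0u_3$, $u_1u_2$ and $u_0^2u_1$. The result is $(A,B,C)=(\nu\tilde A,\nu\tilde B,\nu^2\tilde C)$ with $\nu=\lambda^2\gamma$. The function $\nu$ is constant, because $(A,B)\ne(0,0)$. By Remark~\ref{rirr}, the same relation follows from any BT. Conversely, if it holds, then $\tilde u=\nu u$ maps one equation to the other.
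\end{proof}

\end{document}
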